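\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dm}{D^-}
\newcommand{\Dp}{D^+}
\newcommand{\baru}{\bar u}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[The continuum limit of dense multilane traffic]{Uniqueness and the sharp rate for the continuum limit of dense multilane traffic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Holden--Risebro model for traffic on $N$ parallel lanes as $N\to\infty$. It is known that a subsequence of the solutions tends to a weak solution of a degenerate convection-diffusion equation. We prove that this equation has a unique entropy solution, and that the whole sequence converges to it. This holds for all integrable initial densities, with no condition on the velocities at the edges of the road.

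If the initial density has bounded variation, and the velocity profile is smooth and flat at the edges, we show that the $L^1$ error is $O(N^{-1/2})$. This rate is optimal for every non-constant profile of this kind.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In the model of Lighthill, Whitham and Richards \cite{LW,Richards}, the density $u$ of vehicles in a single lane obeys
\begin{equation*}
u_t+(uv(u))_x=0,
\end{equation*}
where the velocity $v$ decreases with the density. Holden and Risebro \cite{HR} place $N$ such lanes side by side, and let vehicles move to an adjacent lane at a rate proportional to the gain in speed. Let the lanes have width $h=1/N$ and centers $y_i=(i-1/2)h$. The velocity in lane $i$ is $v_i=-k(y_i)g(u_i)$, where $k$ is positive and $g$ increases from $g(0)=-1$ to $g(1)=0$. The system is
\begin{equation}\label{eq:model}
\begin{gathered}
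\partial_tu_i+\partial_x(u_iv_i)=h^{-2}(S_{i-1}-S_i),\qquad i=1,\dots,N,\\
S_i=(v_{i+1}-v_i)^+u_i-(v_{i+1}-v_i)^-u_{i+1},\qquad S_0=S_N=0.
\end{gathered}
\end{equation}
Let $u_h(t,x,y)$ equal $u_i(t,x)$ when $y$ is in lane $i$, and put $f(u)=-ug(u)$ and $G(u)=\int_0^u sg'(s)\,ds$. The main result of \cite{HR}, Theorem~4.2, assumes that $k\in C^2$, that $k'(0)=k'(1)=0$, and that the initial density $u^0$ is in $L^1\cap BV$. It states that a subsequence of $u_h$ converges to a weak solution of
\begin{equation}\label{eq:limit}
\begin{cases}
u_t+kf(u)_x+(k'f(u))_y=(kG(u)_y)_y, & (x,y)\in\Omega=\R\times(0,1),\\
kG(u)_y-k'f(u)=0, & y=0,1,\\
u|_{t=0}=u^0.
\end{cases}
\end{equation}
There is no diffusion along the road, so weak solutions may contain inadmissible shocks. The theorem therefore does not identify the limit, and it does not say how well \eqref{eq:limit} describes a road with a given number of lanes.

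We address both points. In Theorem~\ref{thm:conv} we show that \eqref{eq:limit} has exactly one entropy solution $u$, and that
\begin{equation*}
u_h\to u\quad\text{in $C([0,T];L^1(\Omega))$ as $N\to\infty$},
\end{equation*}
without passing to a subsequence. Neither $u^0\in BV$ nor $k'(0)=k'(1)=0$ is needed. In particular the result covers the profile $k(y)=1+2y$, which is used for the computations in \cite{HR}. If these two conditions do hold, and $k''$ is Lipschitz continuous, then Theorem~\ref{thm:rate} gives
\begin{equation}\label{eq:introrate}
\sup_{0\le t\le T}\norm{u_h(t)-u(t)}_{L^1(\Omega)}
\le \frac{C}{\sqrt N}\bigl(\norm{u^0}_{L^1(\Omega)}+\abs{u^0}_{BV(\Omega)}\bigr),
\end{equation}
where $C$ depends only on $k$, $g$ and $T$. Vacuum and shocks are allowed. By Theorem~\ref{thm:sharp}, the factor $N^{-1/2}$ cannot be replaced by any $o(N^{-1/2})$ when $k$ is non-constant.

The multilane model has been extended to networks in \cite{GR}, but we know of no uniqueness theorem or error estimate for its continuum limit. Entropy solutions of degenerate parabolic equations are treated in \cite{Carrillo,CP}, and boundary value problems in the anisotropic case in \cite{FL}. Our uniqueness proof is an adaptation of known ideas. As in \cite{EVZ}, the constants of Kru\v{z}kov \cite{Kruzkov} are replaced by functions of the diffusive variable, and the nonlinear diffusion is handled as in \cite{Otto,Carrillo}.

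The estimate \eqref{eq:introrate} is best compared with results on monotone difference schemes, since \eqref{eq:model} is such a scheme in the variable $y$. For conservation laws the rate is $1/2$ \cite{Kuznetsov}, and this is optimal \cite{TT}. With nonlinear degenerate diffusion $A(u)_{yy}$, the best general rates that we know of are lower. In one dimension the rate $1/11$ of \cite{KKR} was improved to $1/3$ by Karlsen, Risebro and Storr{\o}sten \cite{KRS1}, for data with $A(u^0)_y\in BV$. In $d$ dimensions they obtain $2/(19+d)$ \cite{KRS2}. These results allow more general diffusion functions than ours, but they concern constant coefficients and do not apply to \eqref{eq:model}. We follow \cite{KRS1} in doubling the variables and removing the regularization of the sign function at fixed $h$. The new ingredient is Lemma~\ref{lem:path}. It bounds the defect in the parabolic dissipation by the error of a trapezoidal rule along one monotone sequence, however much the discrete solution oscillates. With a mollifier of width $r$ this gives an error of order $r+h/r$, as in the hyperbolic case.

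Section~\ref{sec:lanes} contains estimates for \eqref{eq:model} that are uniform in $N$. Uniqueness and convergence are proved in Section~\ref{sec:limit}. Section~\ref{sec:rate} is devoted to \eqref{eq:introrate}, and ends with the example that shows its optimality. Numbered statements of \cite{HR} are quoted from the arXiv version of December 2018.

\section{The multilane model}\label{sec:lanes}

Throughout the paper we assume that
\begin{equation}\tag{A}\label{A}
\begin{gathered}
k\in C^2([0,1]),\quad k>0,\qquad u^0\in L^1(\Omega),\quad 0\le u^0\le1,\\
g\in C^1([0,1]),\quad g'>0,\quad g(0)=-1,\quad g(1)=0.
\end{gathered}
\end{equation}
For the error estimate we will add the assumption
\begin{equation}\tag{B}\label{B}
\text{$k''$ is Lipschitz continuous},\qquad k'(0)=k'(1)=0,\qquad u^0\in BV(\Omega),
\end{equation}
and then we write $\Lambda=\norm{u^0}_{L^1(\Omega)}+\abs{u^0}_{BV(\Omega)}$. We fix $T>0$ and set $\Omega_T=(0,T)\times\Omega$. The letters $c$ and $C$ stand for positive constants depending only on $k$, $g$ and $T$. We use the notation $k_i=k(y_i)$, $c_*=\max k\cdot\max\abs{f'}$, and
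\begin{equation*}
a^\pm=\max\{\pm a,0\},\qquad D^\pm a_i=\pm\frac{a_{i\pm1}-a_i}{h},\qquad q(a,b)=\ind{a>b}\,(f(a)-f(b)).
\end{equation*}

For $1\le i<N$ and $a,b\in[0,1]$, let $P=k_{i+1}g(b)-k_ig(a)$. Put $\hat u=b$ if $P>0$ and $\hat u=a$ otherwise, and define
\begin{equation*}
\Phi_i(a,b)=\frac{P^+b-P^-a}{h}=\frac{\hat uP}{h},\qquad \Phi_0=\Phi_N=0.
\end{equation*}
When the arguments are omitted they are $(u_i,u_{i+1})$. Then \eqref{eq:model} becomes
\begin{equation}\label{eq:system}
\partial_tu_i+k_i\partial_xf(u_i)=R_i,\qquad R_i=\Dm\Phi_i .
\end{equation}
The function $\Phi_i$ is Lipschitz continuous, and almost everywhere
\begin{equation}\label{eq:mono}
h\,\partial_b\Phi_i=k_{i+1}g'(b)\hat u+P^+\ge0,\qquad -h\,\partial_a\Phi_i=k_ig'(a)\hat u+P^-\ge0.
\end{equation}
Moreover, $\Phi_i(a,a)=-f(a)\Dp k_i$. Unless otherwise stated, $u_i(0,x)$ is the mean of $u^0(x,\cdot)$ over lane $i$. We let $\tilde u_h$ be the continuous function of $y$ that equals $u_i$ at $y_i$, is linear between these points, and is constant on $[0,y_1]$ and $[y_N,1]$.

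Extend $f$ and $\Phi_i$ by truncating their arguments to $[0,1]$. By \cite{HKR}, see \cite[Theorem~3.2]{HR}, the system \eqref{eq:system} with data in $L^1\cap L^\infty$ has a unique entropy solution. This means that $u_i\in C([0,\infty);L^1(\R))$ and
\begin{equation}\label{eq:discent}
\partial_t\eta(u_i)+k_i\partial_x\psi(u_i)\le\eta'(u_i)R_i
\end{equation}
in distributions, for all convex $\eta\in C^1$ and $\psi'=\eta'f'$.

We recall the basic inequality obtained from Kru\v{z}kov's doubling of variables \cite{Kruzkov}. Let $a$ and $b$ be bounded entropy solutions of $a_t+\alpha f(a)_x=R$ and $b_t+\bar\alpha f(b)_x=\bar R$, with constants $\alpha,\bar\alpha$ and bounded sources. Then there is a measurable $\sigma$, with $\ind{a>b}\le\sigma\le\ind{a\ge b}$, such that
\begin{equation}\label{eq:kruzkov}
\partial_t(a-b)^++\alpha\,\partial_xq(a,b)\le\sigma(R-\bar R)+C\abs{\alpha-\bar\alpha}\abs{\partial_xb}.
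\end{equation}
If $\alpha\ne\bar\alpha$, we require here that $b\in L^\infty(0,T;BV(\R))$. The first lemma is a local form of \cite[Theorem~3.3]{HR}.

\begin{lemma}\label{lem:compare}
Let $\{u_i\}$ be an entropy solution of \eqref{eq:system}, and let $\{\baru_i\}$ be an entropy solution of the same system with bounded terms $E_i$ added to the right-hand sides. Then
\begin{equation*}
\partial_t\sum_i(u_i-\baru_i)^++\partial_x\sum_ik_iq(u_i,\baru_i)\le\sum_iE_i^-.
\end{equation*}
The same holds with $u$ and $\baru$ interchanged and $E_i^+$ in place of $E_i^-$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:kruzkov} in each lane, and write $\bar\Phi_i=\Phi_i(\baru_i,\baru_{i+1})$. We have
\begin{equation*}
h\sum_i\sigma_i\Dm(\Phi_i-\bar\Phi_i)=-\sum_i(\sigma_{i+1}-\sigma_i)(\Phi_i-\bar\Phi_i).
\end{equation*}
If $\sigma_{i+1}>\sigma_i$, then $u_{i+1}\ge\baru_{i+1}$ and $u_i\le\baru_i$, so $\Phi_i\ge\bar\Phi_i$ by \eqref{eq:mono}. If $\sigma_{i+1}<\sigma_i$, these inequalities are reversed. Hence the right-hand side is non-positive.
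\end{proof}

Comparison with the constant solutions $0$ and $1$ gives $0\le u_h\le1$. The lemma also shows that the solution operator is a contraction in $L^1(\Omega)$, and that perturbations travel in $x$ with speed at most $c_*$. By translation invariance, the variation of $u_h$ in $x$ does not increase. The total mass is conserved.

Next we bound the derivative across the lanes. For $n\in\Z$ let
\begin{gather*}
\Delta_n=\{(t,x,y)\in\Omega_T:\ n-c_*(T-t)<x<n+1+c_*(T-t)\},\\
\Pi_n=(n-c_*T,n+1+c_*T)\times(0,1).
\end{gather*}
The entropy $u\log u$ gives a bound that does not degenerate at vacuum; see \cite{CFS} for a similar use of upwinding.

\begin{lemma}\label{lem:energy}
For any initial data with values in $[0,1]$,
\begin{equation}\label{eq:energy}
\int_{\Delta_n}\abs{\partial_y\tilde u_h}^2\le C\norm{u_h(0)}_{L^2(\Pi_n)}+C\int_{\Delta_n}\abs{\partial_y\tilde u_h}.
\end{equation}
In particular, the left-hand side is at most $C$.
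\end{lemma}

\begin{proof}
Let $\ell=\abs{\Pi_n}^{-1/2}\norm{u_h(0)}_{L^2(\Pi_n)}\le1$. If $\ell=0$, then $u_h=0$ in $\Delta_n$. Otherwise take
\begin{equation*}
\eta(u)=(u+\eps)\log\frac{u+\eps}{\ell+\eps}-u+\ell,\qquad \psi(u)=\int_\ell^u\eta'f'.
\end{equation*}
Then $0\le\eta\le(u-\ell)^2/\ell$ and $k_i\abs{\psi}\le c_*\eta$. Multiply \eqref{eq:discent} by $h$, sum over $i$, and integrate over the trapezoid in the $(t,x)$-plane that defines $\Delta_n$. This gives
\begin{equation*}
\iint\sum_{i=1}^{N-1}\Phi_i\log\frac{u_{i+1}+\eps}{u_i+\eps}\,dxdt\le\int_{\Pi_n}\eta(u_h(0))\le2\abs{\Pi_n}\ell.
\end{equation*}
Since $a\log(b/a)\le b-a\le b\log(b/a)$ for $a,b>0$, the choice of $\hat u$ implies
\begin{equation*}
\frac{(\hat u+\eps)P}{h}\log\frac{u_{i+1}+\eps}{u_i+\eps}\ge P\,\Dp u_i\ge ch\abs{\Dp u_i}^2-Ch\abs{\Dp u_i}.
\end{equation*}
As $\eps\log\eps\to0$, we obtain \eqref{eq:energy} in the limit $\eps\to0$. The last claim follows from the Cauchy--Schwarz inequality.
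\end{proof}

Under \eqref{B} we extend $k$ and $u_h$ to even functions of $y\in\T=\R/2\Z$. Then $k''$ is Lipschitz continuous on $\T$, and \eqref{eq:system} holds for $2N$ lanes on a circle, with $\Phi_i$ given by the same formula for every $i$. In this setting, sums over $i$ run through one period.

\begin{lemma}\label{lem:BV}
If \eqref{B} holds, then
\begin{equation}\label{eq:BV}
\sup_{t\le T}\bigl(\norm{u_h(t)}_{L^1(\Omega)}+\abs{u_h(t)}_{BV(\Omega)}\bigr)+\norm{\partial_y\tilde u_h}_{L^2(\Omega_T)}^2\le C\Lambda.
\end{equation}
\end{lemma}

\begin{proof}
Taking means over the lanes does not increase the variation in either direction. The mass and the variation in $x$ have already been bounded. Apply \eqref{eq:kruzkov} with $a=u_{i+1}$ and $b=u_i$, and sum over $i$. The sources contribute
\begin{equation*}
\sum_i\sigma_i(R_{i+1}-R_i)=\sum_i(\sigma_{i-1}-\sigma_i)R_i.
\end{equation*}
Put $R_i^*=-f(u_i)\Dm\Dp k_i$. If $\sigma_{i-1}>\sigma_i$, then $u_i\ge u_{i\pm1}$, and \eqref{eq:mono} gives $R_i\le R_i^*$. If $\sigma_{i-1}<\sigma_i$, then $R_i\ge R_i^*$. The sum is therefore at most
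\begin{equation*}
\sum_i\sigma_i(R^*_{i+1}-R^*_i)\le C\sum_i\abs{u_{i+1}-u_i}+Ch\sum_iu_i,
\end{equation*}
where we used that $k''$ is Lipschitz continuous. Since $\abs{k_{i+1}-k_i}\le Ch$, the last terms of \eqref{eq:kruzkov} contribute at most $C\Lambda$ after integration. By periodicity, $\sum_i\abs{u_{i+1}-u_i}=2\sum_i(u_{i+1}-u_i)^+$. Gronwall's inequality now bounds the variation in $y$ by $C\Lambda$.

Finally we sum \eqref{eq:energy} over $n$. The sets $\Delta_n$ cover $\Omega_T$ with bounded overlap, and the embedding $BV(\Pi_n)\subset L^2(\Pi_n)$ gives $\sum_n\norm{u^0}_{L^2(\Pi_n)}\le C\Lambda$.
\end{proof}

\subsection{An example}
The variation across the lanes can increase. Let $u^0$ be independent of $y$ with $f(u^0)\not\equiv0$, and suppose that $\Dp k_j\ne0$ for some $j$. If all lanes kept a common density $U$, then each would keep its mass. Summing \eqref{eq:system} over $i\le j$ would give $\Dp k_j\int f(U)\,dx=0$, which is false for small $t$. Thus the first inequality of \cite[Corollary~3.4]{HR} fails when the velocity functions differ. Lemmas~\ref{lem:energy} and \ref{lem:BV} take its place below.

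\section{A continuum of lanes --- uniqueness and convergence}\label{sec:limit}

In this section only \eqref{A} is assumed. For $V\in H^1(0,1)$ with values in $[0,1]$ we write
\begin{equation*}
\Phi[V]=kG(V)'-k'f(V).
\end{equation*}

\begin{definition}\label{def:entropy}
A function $u\in C([0,\infty);L^1(\Omega))$ with $0\le u\le1$ and $u(0)=u^0$ is an entropy solution of \eqref{eq:limit} if $u_y$ is square integrable on bounded subsets of $(0,\infty)\times\Omega$, and
\begin{equation}\label{eq:entropy}
\partial_t\int_0^1\eta(y,u)\,dy+\partial_x\int_0^1k\psi(y,u)\,dy+\int_0^1\Phi[u]\,\partial_y\bigl(\gamma(y,u)\bigr)\,dy\le0
\end{equation}
in $\mathcal D'((0,\infty)\times\R)$, for every $\gamma\in C^1([0,1]^2)$ with $\gamma_u\ge0$. Here
\begin{equation*}
\eta(y,u)=\int_0^u\gamma(y,s)\,ds,\qquad\psi(y,u)=\int_0^u\gamma(y,s)f'(s)\,ds.
\end{equation*}
\end{definition}

\begin{remark}
The choice $\gamma=\pm\theta(y)$ gives the weak form of \eqref{eq:limit}, including the boundary condition. The choice $\gamma=u$ gives $\sqrt u\,u_y\in L^2(\Omega_T)$, because $\Phi[u]u_y\ge cuu_y^2-Cu$. Hence an entropy solution is a weak solution in the sense of \cite[Definition~4.1]{HR}.
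\end{remark}

Fix a smooth non-decreasing function $\beta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and set $\beta_\eps(s)=\beta(s/\eps)$. With a standard mollifier $\omega_\delta$ and $0\le\zeta\in C_c^\infty((0,\infty)\times\R)$, we shall use the test function
\begin{equation}\label{eq:test}
\varphi=\zeta(t,x)\,\omega_\delta(t-t')\,\omega_\delta(x-x').
\end{equation}

\begin{lemma}\label{lem:unique}
Two entropy solutions satisfy $\norm{u(t)-\baru(t)}_{L^1(\Omega)}\le\norm{u(0)-\baru(0)}_{L^1(\Omega)}$.
\end{lemma}

\begin{proof}
For $W\in H^1(0,1)$, the functions $\beta_\eps(G(u)-W(y))$ and $-\beta_\eps(W(y)-G(u))$ may be used as $\gamma$ in \eqref{eq:entropy}. This follows by approximating $W$ in $H^1$, since $\Phi[u]$ is locally square integrable.

Let $U=u(t,x,\cdot)$, $V=\baru(t',x',\cdot)$ and $Z=G(U)-G(V)$. Use the first function for $u$ with $W=G(V)$, and the second for $\baru$ with $W=G(U)$. Test with \eqref{eq:test}, integrate over all variables, and add. The last terms of \eqref{eq:entropy} combine to
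\begin{equation*}
\int_0^1\bigl(kZ'-k'(f(U)-f(V))\bigr)\beta_\eps'(Z)Z'\,dy\ge-C\int_0^1\beta_\eps'(Z)\abs{U-V}^2dy.
\end{equation*}
We have $\abs Z\ge c\abs{U^2-V^2}\ge c\abs{U-V}^2$. So the right-hand side is at least $-C\abs{\{0<Z<\eps\}}$, which tends boundedly to zero as $\eps\to0$.

In this limit the first entropy pair tends to $((U-V)^+,q(U,V))$. The second tends to the same pair minus $(U,f(U))$, and this difference is independent of $(t',x')$. Letting $\delta\to0$ we obtain
\begin{equation*}
\partial_t\int_0^1(u-\baru)^+dy+\partial_x\int_0^1kq(u,\baru)\,dy\le0.
\end{equation*}
Integrate this, and then interchange $u$ and $\baru$.
\end{proof}

\begin{lemma}\label{lem:closed}
Suppose that a sequence of entropy solutions of \eqref{eq:system}, with $h\to0$, converges to $u$ in $C([0,T];L^1(\Omega))$ for every $T$. Then $u$ is an entropy solution of \eqref{eq:limit}.
\end{lemma}

\begin{proof}
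By Lemma~\ref{lem:energy}, on bounded sets we have $\tilde u_h\to u$ strongly and $\partial_y\tilde u_h\rightharpoonup u_y$ weakly in $L^2$. Viewed as functions of $y\in(y_i,y_{i+1})$, both $u_i$ and $u_{i+1}$ are within $h\abs{\partial_y\tilde u_h}$ of $\tilde u_h$. They therefore converge to $u$ locally in measure.

Use \eqref{eq:discent} with $\eta(y_i,\cdot)$ in lane $i$, multiply by $h$, and sum by parts. We get the analogue of \eqref{eq:entropy} with the last term
\begin{equation*}
h\sum_{i=1}^{N-1}\Phi_i\,\Dp\bigl(\gamma(y_i,u_i)\bigr)=\int_0^1\bigl(a_h\abs{\partial_y\tilde u_h}^2+b_h\,\partial_y\tilde u_h+d_h\bigr)\,dy.
\end{equation*}
To obtain this form we applied the mean value theorem to $g$ and $\gamma$, and used
\begin{equation*}
\Phi_i=\hat u\bigl(k_{i+1}\Dp g(u_i)+g(u_i)\Dp k_i\bigr).
\end{equation*}
The coefficients are bounded, $a_h\ge0$, and locally in measure
\begin{equation*}
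a_h\to kG'(u)\gamma_u,\qquad b_h\to kG'(u)\gamma_y-k'f(u)\gamma_u,\qquad d_h\to-k'f(u)\gamma_y.
\end{equation*}
Thus $\sqrt{a_h}\,\partial_y\tilde u_h$ and $b_h\partial_y\tilde u_h$ converge weakly, and \eqref{eq:entropy} follows by lower semicontinuity.
\end{proof}

It remains to prove compactness. Suppose first that $g(u^0)+1\in C_c^\infty(\R\times[0,1])$, and let $u_h^*$ be the solution of \eqref{eq:system} with the data $u^0(x,y_i)$. In this paragraph, bounds may depend on $u^0$. Since $u^0\in C^1$ and $kg(u^0)\in C^2$, at $t=0$ we have $\Phi_i=O(1)$, and $\Phi_i-\Phi_{i-1}=O(h)$ for $1<i<N$. These fluxes vanish for large $\abs x$. So the data form a stationary solution of \eqref{eq:system} with extra sources $E_i$, where $h\sum_i\norm{E_i}_{L^1(\R)}=O(1)$. Lemma~\ref{lem:compare} gives
\begin{equation*}
\norm{u_h^*(t+\tau)-u_h^*(t)}_{L^1(\Omega)}\le\norm{u_h^*(\tau)-u_h^*(0)}_{L^1(\Omega)}=O(\tau).
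\end{equation*}
For $t\le T$ the supports lie in a fixed bounded set, and the variation in $x$ is bounded. Together with Lemma~\ref{lem:energy}, this shows that $u_h^*$ is bounded in $BV(\Omega_T)$. Hence it is precompact in $L^1(\Omega_T)$, and by the time estimate also in $C([0,T];L^1(\Omega))$. By Lemmas~\ref{lem:unique} and \ref{lem:closed}, the whole sequence $u_h^*$ converges.

Data of this type are dense in $L^1(\Omega)$ among those allowed by \eqref{A}. By the $L^1$ contraction, $u_h$ is therefore a Cauchy sequence in $C([0,T];L^1(\Omega))$ for every such $u^0$. Lemma~\ref{lem:closed} identifies its limit, and we have proved the following.

\begin{theorem}\label{thm:conv}
Assume \eqref{A}. Then \eqref{eq:limit} has a unique entropy solution $u$, the map $u^0\mapsto u(t)$ is a contraction in $L^1(\Omega)$, and for every $T>0$,
\begin{equation*}
\lim_{N\to\infty}\ \sup_{0\le t\le T}\norm{u_h(t)-u(t)}_{L^1(\Omega)}=0.
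\end{equation*}
\end{theorem}

\section{The rate of convergence}\label{sec:rate}

From now on we assume \eqref{A} and \eqref{B}. The limit $u$ conserves mass, and it inherits the bound \eqref{eq:BV}, with $u_y$ in place of $\partial_y\tilde u_h$. We extend $u$ evenly to $y\in\T$. Then \eqref{eq:entropy} holds with integrals over $\T$ and $\gamma\in C^1(\T\times[0,1])$, as one sees by using $\gamma(y,u)+\gamma(-y,u)$ on $(0,1)$. Integrals in $y$, $z$ and $s$ are over $\T$ unless otherwise indicated, and $\norm{\cdot}_p$ and $\abs{\cdot}_{BV}$ refer to functions on $\T$. The distance between $z$ and $y$ in $\T$ is written $\abs{z-y}$.

For $0<r\le1$ define
\begin{equation*}
\phi_r(y)=\frac1{\pi r}\sum_{j\in\Z}\sech\frac{y+2j}{r},\qquad
\rho(z-y)=\int\phi_r(z-s)\phi_r(y-s)\,ds.
\end{equation*}
Both kernels have integral one, and their $j$th absolute moments are at most $Cr^j$ for $j\le3$. Furthermore,
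\begin{equation}\label{eq:kernel}
\abs{\phi_r^{(j)}}\le r^{-j}\phi_r,\qquad\abs{\rho^{(j)}}\le r^{-j}\rho,\qquad j=1,2.
\end{equation}
If $h\le r$, each kernel thus varies by a factor $1+O(h/r)$ over a distance $h$. In particular, the moment bounds also hold for sums over the lanes.

\subsubsection*{Doubling across the lanes}
Let $1\le\lambda\le2$ and $\baru(t)=u(\lambda t)$. We compare $\baru$ with a solution $u^\sharp$, which is one of the following:
\begin{itemize}
\item[(i)] $u^\sharp=u$, and then we set $d\mu=dz$;
\item[(ii)] $u^\sharp=u_h$ with $h\le r$, and then we set $\mu=h\sum_i\delta_{y_i}$.
\end{itemize}
For the cross sections $U=u^\sharp(t,x,\cdot)$ and $V=\baru(t',x',\cdot)$, put
\begin{gather*}
\Xi(z,y)=\rho(z-y)\,\beta_\eps\bigl(G(U(z))-G(V(y))\bigr),\\
\Gamma_\eps=\lambda\iint\Phi[V](y)\,\partial_y\Xi\,dy\,d\mu(z)+
\begin{cases}
-\iint\Phi[U](z)\,\partial_z\Xi\,dzdy&\text{in case (i)},\\[2pt]
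h\sum_iR_i\int\Xi(y_i,y)\,dy&\text{in case (ii)}.
\end{cases}
\end{gather*}
The next lemma, in the manner of Kuznetsov \cite{Kuznetsov}, reduces the comparison to a bound on $\Gamma_\eps$.

\begin{lemma}\label{lem:doubling}
Suppose that $\Gamma_\eps$ is bounded above, uniformly in $\eps$, by a locally integrable function of $(t,x,t',x')$. Suppose also that
\begin{equation*}
\limsup_{\eps\to0}\Gamma_\eps\le K\norm{(U-V)^+}_1+\mathcal A(t,x)+\mathcal B(t',x'),
\end{equation*}
with a constant $K\ge0$ and non-negative $\mathcal A,\mathcal B\in L^1((0,T)\times\R)$. Then for $t\le T$,
\begin{equation*}
\norm{u^\sharp(t)-\baru(t)}_{L^1(\Omega)}\le Ce^{Kt}\Bigl(\bigl(r+(\lambda-1)t\bigr)\Lambda+\int_0^t\!\int_\R(\mathcal A+\mathcal B)\Bigr).
\end{equation*}
\end{lemma}

\begin{proof}
For fixed $(t',x',y)$, use \eqref{eq:entropy} or \eqref{eq:discent} for $u^\sharp$, with entropy derivative $\Xi$ regarded as a function of $z$ and $U$. For fixed $(t,x,z)$, use \eqref{eq:entropy} for $\baru$ with $\gamma=-\Xi$, regarded as a function of $y$ and $V$. In the inequality for $\baru$, the last two terms carry the factor $\lambda$. Test with \eqref{eq:test}, integrate, add, and let $\eps\to0$. By Fatou's lemma,
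\begin{multline*}
-\int\rho(z-y)\Bigl[(U(z)-V(y))^+(\varphi_t+\varphi_{t'})+q(U(z),V(y))\bigl(k(z)\varphi_x+\lambda k(y)\varphi_{x'}\bigr)\Bigr]\\
\le\int\varphi\,\bigl(K\norm{(U-V)^+}_1+\mathcal A+\mathcal B\bigr).
\end{multline*}
Both integrals are over $(t,x,t',x')$, and the first is also with respect to $dy\,d\mu(z)$. Write
\begin{equation*}
k(z)\varphi_x+\lambda k(y)\varphi_{x'}=k(z)(\varphi_x+\varphi_{x'})+(\lambda k(y)-k(z))\varphi_{x'}.
\end{equation*}
In the last term we integrate by parts in $x'$. Since $q$ is Lipschitz continuous, this term contributes at most $C(r+\lambda-1)\int\varphi\abs{\partial_{x'}\baru}$. Let $\delta\to0$, and then let $\zeta$ approach $\ind{[0,t]\times\R}$. The function
\begin{equation*}
\mathcal E(t)=\int_\R\iint\rho(z-y)\bigl(u^\sharp(t,x,z)-\baru(t,x,y)\bigr)^+dy\,d\mu(z)\,dx
\end{equation*}
then satisfies
\begin{equation*}
\mathcal E(t)\le\mathcal E(0)+C(r+\lambda-1)t\Lambda+\int_0^t\!\int_\R\bigl(K\norm{(u^\sharp-\baru)^+}_1+\mathcal A+\mathcal B\bigr).
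\end{equation*}
By the $BV$ bound on $\baru$, the difference between $\mathcal E(t)$ and $\int_\R\norm{(u^\sharp-\baru)^+(t)}_1dx$ is at most $Cr\Lambda$. Also $\mathcal E(0)\le Cr\Lambda$. Now apply Gronwall's inequality. As $u^\sharp$ and $\baru$ have the same mass, the positive part accounts for half of the $L^1$ distance.
\end{proof}

\subsubsection*{A regularizing effect}
We will need a second derivative of $G(u)$ in $y$. This is not available at $t=0$, but it appears for $t>0$. We obtain it by comparing $u(t)$ with $u(\lambda t)$, an idea going back to \cite{BC}; see also \cite{ACJ}. The comparison itself is a continuous dependence estimate of the type found in \cite{CG,CK}.

\begin{lemma}\label{lem:regular}
For $0<\tau\le t\le T$ we have $\norm{u(t+\tau)-u(t)}_{L^1(\Omega)}\le C\Lambda\tau/\sqrt t$. Moreover,
\begin{equation}\label{eq:second}
\int_0^T\!\int_\R\abs{G(u(t,x,\cdot))_y}_{BV}\,dxdt\le C\Lambda.
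\end{equation}
\end{lemma}

\begin{proof}
Consider case (i). Let $a=\sqrt{k(z)}$, $b=\sqrt{\lambda k(y)}$, $Z=G(U(z))-G(V(y))$, and $B=\int_0^Z\beta_\eps$. The terms of $\Gamma_\eps$ that come from the diffusion are
\begin{equation*}
-\iint\rho\,\beta_\eps'(Z)\bigl(a^2G(U)_z^2+b^2G(V)_y^2\bigr)-\iint\rho'\beta_\eps(Z)\bigl(a^2G(U)_z+b^2G(V)_y\bigr).
\end{equation*}
The first bracket is at least $2ab\,G(U)_zG(V)_y$. We also have
\begin{equation*}
B_z=\beta_\eps(Z)G(U)_z,\qquad B_y=-\beta_\eps(Z)G(V)_y,\qquad B_{zy}=-\beta_\eps'(Z)G(U)_zG(V)_y.
\end{equation*}
After integration by parts, the diffusion terms are therefore at most
\begin{multline*}
\iint B\,\bigl[2(\rho ab)_{zy}+(a^2\rho')_z-(b^2\rho')_y\bigr]\\
=\iint B\,\bigl[(a-b)^2\rho''+2(a-b)(a'+b')\rho'+2a'b'\rho\bigr].
\end{multline*}
Here $\abs{a-b}\le C(\abs{z-y}+\lambda-1)$, and
\begin{equation*}
0\le B\le C(U(z)-V(z))^++C\abs{V(z)-V(y)}.
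\end{equation*}
By \eqref{eq:kernel} and the moment bounds, the last integral is at most
\begin{equation*}
K\bigl(\norm{(U-V)^+}_1+Cr\norm{V'}_1\bigr),\qquad K=C\bigl(1+(\lambda-1)^2r^{-2}\bigr).
\end{equation*}

The remaining terms of $\Gamma_\eps$ equal $-\iint\Xi\,[(k'f(U))_z-\lambda(k'f(V))_y]$. They are bounded by $C(1+\norm{U'}_1+\norm{V'}_1)$, and $\Xi\to\rho\,\ind{U(z)>V(y)}$ as $\eps\to0$. The bracket multiplied by this indicator function equals
\begin{multline*}
(\partial_z+\partial_y)\bigl[k'(z)q(U(z),V(y))\bigr]\\
+\ind{U(z)>V(y)}\bigl[(k'(z)-\lambda k'(y))f(V)_y+(k''(z)-\lambda k''(y))f(V)\bigr].
\end{multline*}
The first term integrates to zero against $\rho(z-y)$. The second contributes at most $C(r+\lambda-1)(\norm{V}_1+\norm{V'}_1)$.

Given $t$ and $\tau$, apply Lemma~\ref{lem:doubling} with $\lambda=1+\tau/t$ and $r=(\lambda-1)\sqrt{t/T}$. Then $Kt\le C$, and we obtain
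\begin{equation*}
\norm{u(\lambda t)-u(t)}_{L^1(\Omega)}\le C\Lambda(\lambda-1)\sqrt t,
\end{equation*}
which is the first claim.

It follows that $u_t$ is a measure on $(0,T)\times\R\times\T$ of mass at most $C\Lambda$. The same is true of $kf(u)_x$, and hence of $\Phi[u]_y=u_t+kf(u)_x$. The mass of a partial derivative equals the integral of the variations along the corresponding lines \cite[Section~3.11]{AFP}. Thus $\iint\abs{\Phi[u]}_{BV}\,dxdt\le C\Lambda$. Since $G(u)_y=(\Phi[u]+k'f(u))/k$, the bound \eqref{eq:second} follows from this and \eqref{eq:BV}.
\end{proof}

\subsubsection*{Discrete and continuous diffusion}
The next two lemmas concern functions of $y$ alone. Let $h\le r\le1$, and let $W$ be a Lipschitz function on $\T$ with $W'\in BV(\T)$. Fix $s\in\T$ and write $\phi=\phi_r(\cdot-s)$. Define the measure $\nu=\phi\abs{dW'}$ and, for $\xi\in\R$,
\begin{gather*}
F_j(\xi)=\int\phi^{(j)}(\xi-W)^+dy\quad(j=0,1,2),\qquad L(\xi)=\int_{\{W<\xi\}}\phi\,dy,\\
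M(\xi)=\int_{\{W<\xi\}}\phi\,dW',\qquad m(\xi)=\int_{\{W<\xi\}}d(\phi W').
\end{gather*}
Then $F_0'=L$ almost everywhere, and integration by parts gives
\begin{gather}
F_1(\xi)=\int_{\{W<\xi\}}\phi W'dy,\qquad F_2(\xi)=\int_{\{W<\xi\}}\phi'W'dy,\qquad m=M+F_2,\label{eq:Fj}\\
\int_a^bm(\xi)\,d\xi=\int_{\{a\le W<b\}}\phi\,(W')^2dy\qquad(a<b).\label{eq:m}
\end{gather}
Since $m$ is left continuous, \eqref{eq:m} shows that $m\ge0$ everywhere.

For $a,b\in\R$ let $p=(b-a)/h$ and $J(a,b)=\{y:\min(a,b)\le W(y)<\max(a,b)\}$. We denote the mean of a function $F$ between $a$ and $b$, and the error of the trapezoidal rule, by
\begin{equation*}
\langle F\rangle=\int_0^1F(a+\theta(b-a))\,d\theta,\qquad\Tr F=\langle F\rangle-\tfrac12(F(a)+F(b)).
\end{equation*}
Define
\begin{equation*}
\mathcal D(a,b)=p\,(L(b)-L(a))-2(F_1(b)-F_1(a))+h\langle m\rangle,\qquad e(a,b)=\mathcal D(a,b)-h\Tr M.
\end{equation*}
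We have $\mathcal D(a,a)=hm(a)\ge0$. For $a\ne b$, \eqref{eq:Fj} and \eqref{eq:m} give
\begin{equation}\label{eq:square}
\mathcal D(a,b)=\frac1{\abs p}\int_{J(a,b)}\phi\,(p-W')^2dy\ge0.
\end{equation}
The trapezoidal error of $\xi\mapsto\ind{W(y)<\xi}$ vanishes for $y\notin J(a,b)$, and its modulus is at most $1/2$ otherwise. Hence
\begin{equation}\label{eq:onestep}
e(a,b)\ge-\tfrac h2\,\nu(J(a,b)).
\end{equation}
Summing \eqref{eq:onestep} along an oscillating sequence would count the same part of $\nu$ many times. The following lemma shows that this loss does not occur.

\begin{lemma}\label{lem:path}
For any real numbers $w_0,\dots,w_n$,
\begin{equation*}
\sum_{i=0}^{n-1}e(w_i,w_{i+1})\ge-\frac h2\,\nu(\T).
\end{equation*}
If $w_0=w_n$, the sum is non-negative.
\end{lemma}

\begin{proof}
Since $m=M+F_2$, we can write
\begin{equation}\label{eq:split}
e(a,b)=d(a,b)+\tfrac h2(m(a)+m(b))-2(F_1(b)-F_1(a)),
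\end{equation}
where $d(a,b)=p\,(L(b)-L(a))+h\Tr F_2$ is symmetric in $a$ and $b$. For $a<b$, with $X=b-W$ and $Y=W-a$, the definition of $F_2$ gives
\begin{equation*}
d(a,b)=\int_{J(a,b)}\Bigl(\frac{X+Y}{h}\,\phi-\frac h2\,\frac{XY}{X+Y}\,\phi''\Bigr)dy.
\end{equation*}
The partial derivatives of $XY/(X+Y)$ lie in $[0,1]$, and $h^2\abs{\phi''}\le\phi$. So the integrand is non-negative and increasing in $X$ and in $Y$. Consequently $d\ge0$, and $d$ is non-decreasing under enlargement of the interval between $a$ and $b$.

The last term of \eqref{eq:split} telescopes, which settles the case $w_0=w_n$. Suppose that $w_0<w_n$. Set $i_0=0$ and $\xi_0=w_0$. As long as $\xi_j<w_n$, let $i_{j+1}$ be the first index after $i_j$ with $w_{i_{j+1}}>\xi_j$, and put $\xi_{j+1}=\min(w_{i_{j+1}},w_n)$. This produces levels
\begin{equation*}
w_0=\xi_0<\xi_1<\dots<\xi_l=w_n,\qquad[\xi_j,\xi_{j+1}]\subset[w_{i_{j+1}-1},w_{i_{j+1}}].
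\end{equation*}
Compare the sums of \eqref{eq:split} along $(w_i)$ and along $(\xi_j)$. The $d$-terms are at least as large for $(w_i)$, by the inclusions above. So are the $m$-terms, because $m\ge0$ and $\xi_1,\dots,\xi_{l-1}$ are values of $w$ at distinct indices strictly between $0$ and $n$. The $F_1$-terms have the same sum. Therefore
\begin{equation*}
\sum_{i=0}^{n-1}e(w_i,w_{i+1})\ge\sum_{j=0}^{l-1}e(\xi_j,\xi_{j+1})\ge-\frac h2\sum_{j=0}^{l-1}\nu(J(\xi_j,\xi_{j+1})),
\end{equation*}
by \eqref{eq:onestep}. The sets $J(\xi_j,\xi_{j+1})$ are disjoint, and the claim follows. If $w_0>w_n$, use successive minima in place of successive maxima.
\end{proof}

We set $\kappa_i=\min(k_i,k_{i+1})$ and $\rho_i(y)=\rho(y_i-y)$.

\begin{lemma}\label{lem:diffusion}
Let $(w_i)$ be a real $2N$-periodic sequence, and let $w$ be its piecewise linear interpolant, with $w(y_i)=w_i$. Then
\begin{multline}\label{eq:diffusion}
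h\sum_i\int_{\{W<w_i\}}\rho_i\,\bigl[\Dm(\kappa_i\Dp w_i)\,dy-d(kW')\bigr]\\
\le C\Bigl(r+\frac hr\Bigr)\bigl(\norm{w'}_1+\norm{W'}_1+\abs{W'}_{BV}\bigr).
\end{multline}
\end{lemma}

\begin{proof}
In $d(kW')=k\,dW'+k'W'dy$, replace $k$ and $k'$ by their values at $y_i$. This costs at most $Cr(\norm{W'}_1+\abs{W'}_{BV})$. By the definition of $\rho$, the left-hand side of \eqref{eq:diffusion} then becomes $\int I(s)\,ds$, where
\begin{equation*}
I(s)=h\sum_i\phi(y_i)\bigl[L(w_i)\Dm(\kappa_i\Dp w_i)-k_iM(w_i)-k'(y_i)F_1(w_i)\bigr].
\end{equation*}
Fix $s$, and put $n_s=\int\phi\,(\abs{w'}+\abs{W'})\,dy+\nu(\T)$. We will use the bounds
\begin{equation}\label{eq:bounds}
\abs{F_0'}\le1,\qquad\abs{F_1'}\le1/r,\qquad\abs{F_1}+r\abs{F_2}+\abs M\le Cn_s.
\end{equation}

Let $p_i=\Dp w_i$. On $[y_i,y_{i+1}]$ the function
\begin{equation*}
\Theta(z)=p_iL(w(z))-2F_1(w(z))+\int_{y_i}^zm(w)
\end{equation*}
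is non-decreasing, by \eqref{eq:square} with $h$ replaced by the length of a subinterval. Its total increment is $\mathcal D(w_i,w_{i+1})$. Let $\varpi_i=\kappa_i\min_{[y_i,y_{i+1}]}\phi$. Then $\kappa_i\int_{y_i}^{y_{i+1}}\phi\,d\Theta\ge\varpi_i\mathcal D(w_i,w_{i+1})$. Integrating the first term of $\Theta$ by parts, we get
\begin{multline*}
-\kappa_ip_i\bigl[\phi L(w)\bigr]_{y_i}^{y_{i+1}}\le-\varpi_i\mathcal D(w_i,w_{i+1})\\
+\kappa_i\int_{y_i}^{y_{i+1}}\bigl(-\phi'F_0(w)_z-2\phi F_1(w)_z+\phi F_2(w)+\phi M(w)\bigr)\,dz.
\end{multline*}
The sum over $i$ of the left-hand sides is the first term of $I(s)$. We now make three replacements. By \eqref{eq:kernel} and \eqref{eq:bounds}, each costs at most $C(h/r)n_s$.
\begin{itemize}
\item In the terms with $F_0$, $F_1$ and $F_2$ just displayed, replace $\kappa_i$ by $k(z)$.
\item Replace $h\sum_i\phi(y_i)k'(y_i)F_1(w_i)$ by $\int\phi k'F_1(w)\,dz$. The error is at most $h\abs{\phi k'F_1(w)}_{BV}$.
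\item In the terms with $M$, replace $\kappa_i\phi(z)$ by $\varpi_i$, and $k_i\phi(y_i)$ by $(\varpi_{i-1}+\varpi_i)/2$.
\end{itemize}
After the last replacement, the terms with $M$ add up to $h\sum_i\varpi_i\Tr M$, the $i$th trapezoidal error being taken between $w_i$ and $w_{i+1}$. An integration by parts in $z$ now yields
\begin{equation}\label{eq:Is}
I(s)\le H(s)-\sum_i\varpi_i\,e(w_i,w_{i+1})+C\frac hr\,n_s,
\end{equation}
where
\begin{align*}
H(s)&=\int\bigl[(k\phi')'F_0(w)+(2k\phi'+k'\phi)F_1(w)+k\phi F_2(w)\bigr]\,dz\\
&=\iint(w(z)-W(y))^+\bigl(k(z)\partial_s^2-k'(z)\partial_s\bigr)\bigl[\phi_r(z-s)\phi_r(y-s)\bigr]\,dydz.
\end{align*}
In particular, $\int H(s)\,ds=0$.

For $\tau>0$, the set $\{i:\varpi_i>\tau\}$ is either a whole period or a union of maximal blocks of consecutive indices. By Lemma~\ref{lem:path}, the sum of $e(w_i,w_{i+1})$ is non-negative over a whole period, and at least $-h\nu(\T)/2$ over each block. The integral over $\tau$ of the number of blocks is $\frac12\sum_i\abs{\varpi_{i+1}-\varpi_i}\le C/r$. Hence
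\begin{equation*}
-\sum_i\varpi_i\,e(w_i,w_{i+1})\le C\frac hr\,n_s.
\end{equation*}
Finally integrate \eqref{eq:Is} over $s$, using $\int n_s\,ds=\norm{w'}_1+\norm{W'}_1+\abs{W'}_{BV}$.
\end{proof}

\subsubsection*{The error estimate}
We first split the lane-changing flux into a diffusion and a monotone remainder. If $\hat u=a<b$, then $P\le0$, so $k_{i+1}(g(b)-g(a))\le Ch$ and $b-a\le Ch$. The case $\hat u=b<a$ is similar. So there is a constant $C_0>0$ with $\hat u\ge(\max(a,b)-C_0h)^+$. Define
\begin{equation*}
A(u)=\int_0^u(s-C_0h)^+g'(s)\,ds,\qquad\Psi_i(a,b)=\Phi_i(a,b)-\kappa_i\frac{A(b)-A(a)}{h}.
\end{equation*}
By \eqref{eq:mono}, $\Psi_i$ is non-increasing in $a$ and non-decreasing in $b$. Since $\abs P\le C(h+\abs{b-a})$, we also have $\partial_b\Psi_i\le C(1+\abs{b-a}/h)$. Thus
\begin{equation}\label{eq:Psi}
\Psi_i(a,a)=-f(a)\Dp k_i,\qquad\abs{\Psi_i(a,b)-\Psi_i(a,a)}\le C\Bigl(\abs{b-a}+\frac{\abs{b-a}^2}{h}\Bigr).
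\end{equation}

We estimate $\Gamma_\eps$ in case (ii), with $\lambda=1$. For almost every $(t',x')$ we have $V\in H^1(\T)$ and $G(V)'\in BV(\T)$. Set
\begin{equation*}
\mathcal U=h\sum_i\bigl(\abs{\Dp u_i}+\abs{\Dp u_i}^2\bigr),\qquad
\mathcal V=\norm V_1+\norm{V'}_1+\norm{V'}_2^2+\abs{G(V)'}_{BV}.
\end{equation*}
By \eqref{eq:BV} and \eqref{eq:second}, the integrals of $\mathcal U$ and $\mathcal V$ over $(0,T)\times\R$ are at most $C\Lambda$.

We have $A(V)'=\vartheta(V)G(V)'$, where $\vartheta(u)=(1-C_0h/u)^+$ and $\vartheta(0)=0$. This function is Lipschitz continuous, with $0\le\vartheta\le1$ and $0\le u\vartheta'(u)\le1$. As $\abs{G(V)'}\le CV\abs{V'}$, it follows that
\begin{equation}\label{eq:AV}
\abs{A(V)'}_{BV}\le\abs{G(V)'}_{BV}+C\norm{V'}_2^2\le C\mathcal V.
\end{equation}

Write $\Phi[V]=kA(V)'+k(G-A)'(V)V'-k'f(V)$, and note that $0\le(G-A)'\le Ch$. In the contribution of the middle term to $\Gamma_\eps$, the part containing $\beta_\eps'$ is non-positive, and the part containing $\rho'$ is at most $C(h/r)\norm{V'}_1$. In the other two terms we integrate by parts in $y$. This shows that $\Gamma_\eps\le C_h(1+\mathcal V)$, with $C_h$ independent of $\eps$. With $\chi_i=\ind{V<u_i}$, dominated convergence gives
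\begin{equation*}
\limsup_{\eps\to0}\Gamma_\eps\le\Gamma^{\mathrm d}+\Gamma^{\mathrm c}+C\frac hr\mathcal V,
\end{equation*}
where
\begin{align*}
\Gamma^{\mathrm d}&=h\sum_i\int\rho_i\chi_i\,\bigl[\Dm(\kappa_i\Dp A(u_i))\,dy-d(kA(V)')\bigr],\\
\Gamma^{\mathrm c}&=h\sum_i\int\rho_i\chi_i\,\bigl[\Dm\Psi_i+(k'f(V))'\bigr]\,dy.
\end{align*}

For $\delta>0$ the function $A_\delta=A+\delta G$ is strictly increasing, so $\chi_i=\ind{A_\delta(V)<A_\delta(u_i)}$. Apply Lemma~\ref{lem:diffusion} to $w_i=A_\delta(u_i)$ and $W=A_\delta(V)$, and let $\delta\to0$. In view of \eqref{eq:AV},
\begin{equation}\label{eq:Gd}
\Gamma^{\mathrm d}\le C(r+h/r)(\mathcal U+\mathcal V).
\end{equation}

For $\Gamma^{\mathrm c}$ we use the numerical entropy flux of \cite{CM},
\begin{equation*}
Q_i(y)=\Psi_i\bigl(\max(u_i,V),\max(u_{i+1},V)\bigr)-\Psi_i(V,V).
\end{equation*}
The monotonicity of $\Psi_i$ gives, in each of the cases $u_i>V$ and $u_i\le V$,
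\begin{equation*}
\chi_i\Dm\Psi_i\le\Dm Q_i-\chi_if(V)\Dm\Dp k_i.
\end{equation*}
By \eqref{eq:Psi},
\begin{equation*}
\abs{Q_i+q(u_i,V)\Dp k_i}\le Ch\bigl(\abs{\Dp u_i}+\abs{\Dp u_i}^2\bigr).
\end{equation*}
We sum by parts and use $\norm{\rho_{i+1}-\rho_i}_1\le h/r$. The result is
\begin{multline*}
\Gamma^{\mathrm c}\le\sum_i\Dp k_i\int(\rho_{i+1}-\rho_i)\,q(u_i,V)\,dy+C\frac hr\,\mathcal U\\
+h\sum_i\int\rho_i\chi_i\bigl[k'f(V)'+(k''-\Dm\Dp k_i)f(V)\bigr]\,dy.
\end{multline*}
Let $\bar\rho_i(y)$ be the mean of $\rho(z-y)$ over $z\in[y_i,y_{i+1}]$. Then $\rho_{i+1}-\rho_i=-h\bar\rho_i'$ and $\partial_yq(u_i,V)=-\chi_if(V)'$. So the first sum equals
\begin{equation*}
-h\sum_i\Dp k_i\int\bar\rho_i\chi_if(V)'\,dy.
\end{equation*}
We have $\abs{\bar\rho_i-\rho_i}\le C(h/r)\rho_i$, and
\begin{equation*}
\abs{k'(y)-\Dp k_i}+\abs{k''(y)-\Dm\Dp k_i}\le C(\abs{y-y_i}+h).
\end{equation*}
It follows that $\Gamma^{\mathrm c}$ also satisfies the bound \eqref{eq:Gd}.

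Thus Lemma~\ref{lem:doubling} applies with $K=0$, $\mathcal A=C(r+h/r)\mathcal U$ and $\mathcal B=C(r+h/r)\mathcal V$. It bounds the error by $C(r+h/r)\Lambda$. The choice $r=\sqrt h$ proves our main result.

\begin{theorem}\label{thm:rate}
Assume \eqref{A} and \eqref{B}. Let $u_h$ be the solution of the $N$-lane model \eqref{eq:model}, and let $u$ be the entropy solution of \eqref{eq:limit}. For every $T>0$ there is a constant $C$, depending only on $k$, $g$ and $T$, such that for all $N\ge1$,
\begin{equation*}
\sup_{0\le t\le T}\norm{u_h(t)-u(t)}_{L^1(\Omega)}\le\frac{C}{\sqrt N}\bigl(\norm{u^0}_{L^1(\Omega)}+\abs{u^0}_{BV(\Omega)}\bigr).
\end{equation*}
\end{theorem}

\subsection{An example}
In light traffic the diffusion in \eqref{eq:limit} is weak, and vehicles drift towards the faster lanes with velocity $k'(y)$. With finitely many lanes this drift is smeared out over a distance of order $\sqrt h$. We make this precise by means of the probabilistic interpretation of the upwind scheme, as in \cite{DL}.

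Let $k$ satisfy \eqref{B} and be non-constant. After replacing $y$ by $1-y$ if necessary, there is $y_*\in(0,1)$ with $k'(y_*)>0$. Let $Y'=k'(Y)$ with $Y(0)=y_*$. Since $Y$ cannot reach a zero of $k'$, we have $Y(T)<1$, and $k'\ge c$ in a neighborhood of $[y_*,Y(T)]$. Fix a small $h$, and let $j$ be the least index with $(j-1)h>Y(T)$. For $0<\eps\le\alpha\le1$ take
\begin{equation*}
u^0=\eps\,\ind{(0,\alpha/\eps)\times(0,y_*)},\qquad\text{so that }\Lambda\le4\alpha.
\end{equation*}
For large $C$, the functions $\baru_i=\eps e^{Ct}$ solve \eqref{eq:system} with extra sources
\begin{equation*}
E_i=C\baru_i+f(\baru_i)\Dm\Dp k_i\ge0.
\end{equation*}
Lemma~\ref{lem:compare} therefore gives $u_h\le C\eps$ for $t\le T$ and every $h$. Hence also $u\le C\eps$.

Let $\theta$ solve $\theta_t+k'\theta_y=0$, where $\theta(T,\cdot)$ is smooth with values in $[0,1]$, vanishes on $[0,Y(T)]$, and equals $1$ on $[(j-1)h,1]$. Then $\theta\in C^1$, and $\theta(0,\cdot)$ vanishes on $[0,y_*]$. The weak form of \eqref{eq:limit} gives
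\begin{equation}\label{eq:exact}
\int_\Omega u(T)\theta(T)=\int_{\Omega_T}\bigl(k'(f(u)-u)-kG(u)_y\bigr)\theta_y\le C_h\,\eps\alpha.
\end{equation}
Here we used \eqref{eq:BV}, together with $\abs{f(u)-u}\le C\eps u$ and $\abs{G(u)_y}\le C\eps\abs{u_y}$.

For the $N$-lane model we have $P=-h\Dp k_i+O(\eps)$, so
\begin{equation*}
\Phi_i=(\Dp k_i)^-u_{i+1}-(\Dp k_i)^+u_i+O(\eps/h)(u_i+u_{i+1}).
\end{equation*}
Let $\eps\to0$ with $h$ fixed. The normalized masses $(h/\alpha)\int_\R u_i\,dx$ then converge to the solution $\pi_i(t)$ of
\begin{equation*}
\pi_i'=\Dm\bigl((\Dp k_i)^-\pi_{i+1}-(\Dp k_i)^+\pi_i\bigr),
\end{equation*}
where $\pi_i(0)$ is the length of the part of lane $i$ that lies in $(0,y_*)$. This is the forward equation of a Markov chain that jumps from $i$ to $i+1$ at rate $(\Dp k_i)^+/h$, and from $i+1$ to $i$ at rate $(\Dp k_i)^-/h$.

Start the chain in a lane $i$ contained in $(y_*-\sqrt h,y_*)$. It moves only upwards until it reaches $j$, and it never returns below $j$. The time $\tau_i$ needed to reach $j$ is a sum of independent exponential variables with means $h/\Dp k_l$, $i\le l<j$. Since $\int_{y_*}^{Y(T)}dy/k'=T$, the mean of $\tau_i$ is at most $T+C\sqrt h$. Its variance is at least $ch$, and the third absolute central moments of the summands add up to at most $Ch^2$. By the Berry--Esseen theorem, $\tau_i\le T$ with probability at least $c$ when $h$ is small.

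The lanes in question have total initial mass at least $\sqrt h/2$, so $\sum_{i\ge j}\pi_i(T)\ge c\sqrt h$. Combining this with \eqref{eq:exact}, and taking $\eps$ small enough, we find
\begin{equation}\label{eq:lower}
\norm{u_h(T)-u(T)}_{L^1(\Omega)}\ge\int_\Omega(u_h(T)-u(T))\,\theta(T)\ge c\alpha\sqrt h.
\end{equation}

\begin{theorem}\label{thm:sharp}
Let $k$ and $g$ satisfy \eqref{A} and \eqref{B}, with $k$ non-constant, and let $T>0$. For all sufficiently large $N$,
\begin{equation*}
\frac{c}{\sqrt N}\le\sup\Bigl\{\norm{u_h(T)-u(T)}_{L^1(\Omega)}:\ 0\le u^0\le1,\ \Lambda\le4\Bigr\}\le\frac{C}{\sqrt N}.
\end{equation*}
Moreover, for every positive sequence $\delta_N\to0$ there is a single $u^0$, with $0\le u^0\le1$ and $\Lambda\le4$, such that
\begin{equation*}
\limsup_{N\to\infty}\frac{\sqrt N}{\delta_N}\norm{u_h(T)-u(T)}_{L^1(\Omega)}=\infty.
\end{equation*}
\end{theorem}

\begin{proof}
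The first claim is \eqref{eq:lower} with $\alpha=1$, together with Theorem~\ref{thm:rate}. For the second, choose large $N_1<N_2<\cdots$ with $\delta_{N_n}\le4^{-n}$. Take the data of \eqref{eq:lower} with $N=N_n$ and $\alpha=2^{-n}$. Translate them in $x$ so that their supports are more than $2c_*T$ apart, and add them. The sum has $\Lambda\le4$. By the finite speed of propagation, the pieces evolve independently up to time $T$, both for $u_h$ and for $u$. The error for $N=N_n$ is therefore at least $c2^{-n}N_n^{-1/2}$.
\end{proof}

\begin{remark}
The data in Theorem~\ref{thm:sharp} are spread over longer and longer stretches of road. We do not know whether a better rate holds for a fixed, compactly supported $u^0$, or when $k$ is constant. If $k'$ does not vanish at the edges of the road, Theorem~\ref{thm:conv} gives convergence, but we have not proved a rate.
\end{remark}

\end{document}
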